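\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mat}{\mathrm{Mat}_2}
\newcommand{\ext}{\Lambda^2}

\title{When is a configuration of rods or panels infinitesimally rigid?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

We determine the infinitesimal rigidity of a dense open set of the realizations of any rank two incidence geometry by rods in the plane, or by panels and hinges in $\R^d$. We show that every body-and-hinge framework with distinct hinges can be perturbed, by applying a projective transformation close to the identity to each body, so that its space of infinitesimal motions has the generic dimension. A hinge may join any number of bodies.

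Projective transformations preserve coplanarity, so this proves the molecular conjecture of Tay and Whiteley for all hypergraphs and in all dimensions. The case of two bodies on each hinge is due to Jackson and Jord\'an in the plane and to Katoh and Tanigawa in general. For arbitrary hypergraphs, Lundqvist, Stokes and \"Ohman proved a planar version, assuming that a so-called regular realization exists. We remove this assumption and answer their question about higher dimensions.

\section{Introduction}

Counting rules for the rigidity of structures go back at least to Maxwell. For generic frameworks of graphs in the plane, Pollaczek-Geiringer and Laman showed that counting gives a complete answer \cite{Geiringer,Laman}. Less is known about structures that are in special position by design. An example is a rod configuration, in which each rigid body is a straight rod and therefore has collinear joints.

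Tay and Whiteley each characterized the generic rigidity of bodies in $\R^d$ joined in pairs by hinges \cite{Tay89,Whiteley88}. Together they conjectured that the answer does not change when the bodies are panels, that is, when the hinges of each body lie in a hyperplane \cite{TayWhi}. The conjecture is now a theorem.

\begin{theorem}[Molecular conjecture \cite{JacJor,KatTan}]\label{molecular}
Let $S$ be a rank two incidence geometry in which every point is incident with exactly two lines. If some body-and-hinge framework realizing $S$ in $\R^d$ is infinitesimally rigid, then so is some panel-hinge framework realizing $S$ in $\R^d$.
\end{theorem}

Jackson and Jord\'an settled the case $d=2$ \cite{JacJor}, and Katoh and Tanigawa the general case \cite{KatTan}.

Tay also characterized generic rigidity when a hinge may join any number of bodies \cite{Tay89}, and Tanigawa gave another proof \cite{Tanigawa}. Such structures are often called identified body-hinge frameworks. These results do not apply to panels, whose hinges are not generic. Moreover, the realizations by rods or panels now form a space that can have many components, as it does for configurations of points and lines.

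Whiteley showed that in the plane the bodies can be replaced by rods whenever the generic framework is independent \cite{Whiteley89}. Lundqvist, Stokes and \"Ohman studied rod configurations beyond the independent case \cite{LSOexplore,LSO}. They associated a cone graph with each incidence geometry, and proved that its generic rigidity decides the infinitesimal rigidity of all \emph{regular} realizations. Regularity is a strong requirement. We will see that it is never satisfied if the geometry contains two triangles in perspective from a point. They also asked whether their theorem has a version in higher dimensions.

Some other results are close in subject but address different questions. Eftekhari, Jackson, Nixon, Schulze, Tanigawa and Whiteley treated planar frameworks of graphs with a single collinear set of vertices \cite{Eftekhari}. Vermant described motions of hypergraphs by cellular sheaves, and characterized independence for a class of generic sheaves \cite{Vermant}. Jackson, Jord\'an and Vill\'anyi studied bodies in $\R^3$ that are joined at points rather than along hinges \cite{JJV}.

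In this article we show that the projective shape of the individual bodies never forces extra motions. Take any body-and-hinge framework in $\R^d$ with distinct hinges, realizing any incidence geometry. Theorem~\ref{Main} says that arbitrarily close to it there is a framework whose motion space has the generic dimension, and in which each body is a projective image of the original body.

Our result extends Theorem~\ref{molecular} to all incidence geometries, and the conclusion holds on a dense open subset of the whole space of realizations with distinct hinges. In the plane it gives the theorem of Lundqvist, Stokes and \"Ohman without regularity. It also goes beyond Theorem~\ref{molecular} when each hinge joins two bodies. For instance, in $\R^3$ the hinges of every body can be made coplanar and concurrent at the same time. The proof uses none of the characterizations above. It does borrow ideas from Lov\'asz \cite{Lovasz}, Lov\'asz and Yemini \cite{LovYem}, and Katoh and Tanigawa \cite{KatTan}, which we point out where they occur.

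\section{Preliminaries}

Throughout, $d\geq 2$ and $D=\binom{d+1}{2}$. We write $E=\R^{d+1}$ and $U=E^*$, and $\langle\,\cdot\,\rangle$ denotes linear span. We will often use two standard facts about a continuous family of linear maps. The dimension of the kernel is upper semicontinuous, and the kernel varies continuously on any set where its dimension is constant.

\subsection{Incidence geometries and body-and-hinge frameworks}

An \emph{incidence geometry} (of rank two) is a triple $S=(P,L,I)$ of finite sets with $I\subseteq P\times L$. The elements of $P$ and $L$ are usually called points and lines. We call them \emph{joints} and \emph{bodies}, and assume that every joint is incident with some body. Degrees and paths refer to the \emph{incidence graph}, which has vertex set $P\cup L$ and edge set $I$, and need not be connected. We put
\[
\chi=\chi(S)=|I|-|P|-|L|.
\]
A \emph{circulation} is a family of vectors $(f_{p\ell})_{(p,\ell)\in I}$ whose sum is zero at every joint and at every body.

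We use the projective description of hinges and motions \cite{CraWhi}. A \emph{hinge} is a subspace $H\subset E$ of codimension two. It is determined by its annihilator $h\subset U$, which has dimension two. We write $\hat h$ for a generator of $\ext h\subset\ext U$. An affine subspace of codimension two in $\R^d$ gives the hinge spanned by the vectors $(x,1)$, for $x$ in the subspace. The other hinges lie at infinity. Allowing them is harmless, since a small perturbation of a finite hinge is finite.

A \emph{body-and-hinge framework} $\rho$ of $S$ in $\R^d$, or simply a \emph{framework}, assigns a hinge $H_p$, with annihilator $h_p$, to each joint $p$. It is \emph{proper} if distinct joints have distinct hinges. The frameworks of $S$ form a product of Grassmannians, with its usual topology.

An element $s\in\ext U$ is an alternating form on $E$. It represents the infinitesimal isometry of $\R^d$ whose velocity at $x$ has inner product $s((x,1),(y,0))$ with each $y\in\R^d$. This velocity vanishes on a finite hinge exactly when $s\in\langle\hat h\rangle$. The space of \emph{infinitesimal motions} of $\rho$ is therefore
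\[
M(\rho)=\{(s_\ell)\in(\ext U)^L : s_\ell-s_m\in\langle\hat h_p\rangle\text{ whenever }(p,\ell),(p,m)\in I\}.
\]
The constant families are the trivial motions, and $\rho$ is \emph{infinitesimally rigid} if $\dim M(\rho)=D$.

The space $M(\rho)$ is isomorphic to the kernel of the map
\[
(\ext U)^L\oplus\bigoplus_{p\in P}\ext U/\langle\hat h_p\rangle\longrightarrow\bigoplus_{(p,\ell)\in I}\ext U/\langle\hat h_p\rangle,\qquad (s,u)\longmapsto(s_\ell-u_p).
\]
We call $\rho$ \emph{independent} if this map is onto. The annihilator of its image consists of the \emph{stresses}, which are the circulations of alternating forms $f_{p\ell}$ on $U$ with $f_{p\ell}(h_p,h_p)=0$. Counting dimensions gives
\begin{equation}\label{count}
\dim M(\rho)\geq D|L|-(D-1)(|I|-|P|)=|L|-(D-1)\chi,
\end{equation}
with equality if and only if $\rho$ is independent.

For $X\subseteq L$, let $P(X)$ be the set of joints incident with some body in $X$. Given a partition $\cQ$ of $L$, let $S/\cQ$ be the geometry with joints $P$ and bodies $\cQ$, in which $X\in\cQ$ is incident with the joints in $P(X)$. A framework of $S$ is also a framework of $S/\cQ$, and its motions as such are the elements of $M(\rho)$ that are constant on each class. Applying (\ref{count}) to $S/\cQ$, we see that every framework of $S$ satisfies
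\begin{equation}\label{delta}
\dim M(\rho)\geq\delta_d(S):=\max_{\cQ}\Big\{D|\cQ|-(D-1)\Big(\sum_{X\in\cQ}|P(X)|-|P|\Big)\Big\}.
\end{equation}

\subsection{Panels, rods and cone graphs}

A \emph{panel-hinge framework} is a framework together with a hyperplane for each body, its \emph{panel}, that contains all hinges of that body. Panels are allowed to coincide. For $d=2$ the hinges are points and the panels are lines, and we speak of a \emph{rod configuration}.

We recall some notions from \cite{LSO}, which we only need in order to compare results. A \emph{cone graph} $G^C(S)$ is obtained from the incidence graph by adding, for each body, a spanning star on its joints. The \emph{cone incidence geometry} $S^C$ is obtained from $S$ by adding a point $c_\ell$ for each $\ell\in L$, and a line $\{c_\ell,p\}$ for each $(p,\ell)\in I$. A realization of $S^C$ by points and lines gives a framework of the graph $G^C(S)$, called a \emph{string configuration}.

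Once the slopes of the lines in a realization are fixed, each incidence is a linear equation in the coordinates of the points and the intercepts of the lines. The solutions are the \emph{parallel redrawings}. A set of incidences is \emph{sharply independent} if each subset that involves $n\geq2$ points and $m$ lines has at most $m+2n-3$ elements. A realization is \emph{regular} if every sharply independent set gives linearly independent equations.

\begin{theorem}[Lundqvist, Stokes and \"Ohman \cite{LSO}]\label{LSOthm}
Let $S$ be connected, and suppose that $S^C$ has a regular proper realization in the plane. Then the cone graphs of $S$ are generically rigid in $\R^2$ exactly when all regular proper string configurations of $S^C$ are infinitesimally rigid.
\end{theorem}

\subsection{Deformations and loose regions}

A framework $\rho'=(h'_p)$ is a \emph{deformation} of $\rho=(h_p)$ if there are maps $g_\ell\in GL(U)$ such that
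\[
h'_p=g_\ell h_p\quad\text{for all }(p,\ell)\in I.
\]
It is an \emph{$\varepsilon$-deformation} if the maps can be chosen with $\|g_\ell-1\|<\varepsilon$. Thus each body undergoes its own projective transformation. By passing to inverse transposes, we may equally describe small deformations by maps of $E$ that act on the $H_p$.

A \emph{region} is a non-empty set $\cO$ of proper frameworks of $S$ that contains all sufficiently small deformations of each of its members. The proper $\varepsilon$-deformations of a proper framework form a region. If some member of a region satisfies an open condition, then the members that satisfy it form a region. We refer to passing to this subset as \emph{shrinking} the region. In particular, we can shrink a region to the set where $\dim M(\rho)$ is smallest, and there $M(\rho)$ varies continuously.

A framework is \emph{loose} if it has a motion $s$ in which the $s_\ell$ are pairwise distinct, and a region is loose if all its members are. In a proper loose framework, two bodies share at most one joint, because $\hat h_p$ and $\hat h_q$ are linearly independent for $p\neq q$.

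For $T\subseteq P\cup L$, let $S-T$ be obtained by deleting $T$ and then every joint that is left without a body. We say that $T$ is \emph{removable} at $\rho$ if, for every $\varepsilon>0$, all sufficiently small deformations of the restriction of $\rho$ to $S-T$ extend to $\varepsilon$-deformations of $\rho$.

\begin{remark}\label{pairs}
Let a body have exactly two joints $p$ and $q$, with $h_p\neq h_q$. We call it \emph{flat} if $h_p\cap h_q\neq0$. Deformations do not change whether a body is flat. Conversely, let $(h'_p,h'_q)$ be close to $(h_p,h_q)$, with $h'_p\cap h'_q\neq0$ if the body is flat. Then the two pairs have adapted bases that are close to each other, so a map close to the identity takes one pair to the other.
\end{remark}

\section{Some lemmas on loose regions}

The aim of this section is Lemma~\ref{key}, which says that every loose region contains an independent framework. In the plane, only Lemmas~\ref{matrices} and~\ref{unobstructed} are needed for this.

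Our first deformations come from piecewise linear functions, which are the liftings of scene analysis \cite{Whiteley89}. We need them both in $E$ and in $U$, so let $(Y,K_p)$ stand for either $(E,H_p)$ or $(U,h_p)$. Fix a subspace $Z\subseteq Y^*$ and vectors $x_1,x_2\in Y$ such that $\xi\mapsto(\xi(x_1),\xi(x_2))$ maps $Z$ onto $\R^2$. Define
\[
\cL(\rho)=\{(\xi_\ell)\in Z^L:\xi_\ell=\xi_m\text{ on }K_p\text{ whenever }(p,\ell),(p,m)\in I\}.
\]
Two elements $\xi^1,\xi^2\in\cL(\rho)$ give a family of $2\times2$ matrices $A_\ell=(\xi^i_\ell(x_j))_{i,j}$. These families form a subspace $\cA(\rho)\subseteq\Mat^L$. It contains all constant families, and $\dim\cA(\rho)\leq2\dim\cL(\rho)$. Let $\cT\subseteq\Mat^L$ be the space of families of scalar matrices. Families are multiplied body by body.

The following lemma plays the part that Dilworth truncation plays in \cite{Lovasz,LovYem}.

\begin{lemma}\label{matrices}
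Let $\cO$ be a region. Suppose that for each $\rho\in\cO$, some element of $\cA(\rho)\cap\cT$ has pairwise distinct entries. Then $\cA(\rho)+\cT=\Mat^L$ for some $\rho\in\cO$.
\end{lemma}

\begin{proof}
Choose $\rho\in\cO$ so that $\dim(\cA(\rho)\cap\cT)$ is smallest, and write $\cA=\cA(\rho)$. Let $A\in\cA$ come from $\xi^1,\xi^2$. For small $t$, put
\[
g_\ell(y)=y+t\,\xi^1_\ell(y)\,x_1+t\,\xi^2_\ell(y)\,x_2 .
\]
The maps belonging to the bodies at a joint $p$ agree on $K_p$, so they define a deformation $\rho_t\in\cO$. Composition with $g_\ell$ is an automorphism of $Z$, and $(\eta_\ell)\mapsto(\eta_\ell\circ g_\ell)$ is an isomorphism from $\cL(\rho_t)$ to $\cL(\rho)$. Since $g_\ell(x_j)=\sum_i(1+tA_\ell)_{ij}x_i$, it follows that $\cA(\rho_t)(1+tA)=\cA$. Hence $\cA(\rho_t)\cap\cT$ is the kernel of
\[
\tau_t:\cT\to\Mat^L/\cA,\qquad\theta\mapsto\theta+t\,\theta A .
\]
By the choice of $\rho$, we have $\operatorname{rank}\tau_t\leq\operatorname{rank}\tau_0$.

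Let $\theta\in\cA\cap\cT$ have distinct entries. For $t\neq0$, the class of $\theta A$ equals $\tau_t(\theta)/t$, so it lies in the image of $\tau_t$. If it were outside the image of $\tau_0$, then $\tau_t$ would have larger rank than $\tau_0$ for small $t\neq0$. Therefore $\theta A\in\cA+\cT$.

As $A$ was arbitrary and $\theta\cT\subseteq\cT$, the space $\cA+\cT$ is closed under multiplication by $\theta$, and hence by every polynomial in $\theta$. For each $\ell$, one such polynomial is $1$ at $\ell$ and $0$ at all other bodies. Multiplying the constant families by these polynomials gives a spanning set of $\Mat^L$.
\end{proof}

For a subspace $Z\subseteq E=U^*$, consider the map
\[
\partial_Z:Z^L\oplus\bigoplus_{p\in P}h_p^*\longrightarrow\bigoplus_{(p,\ell)\in I}h_p^*,\qquad(\xi,\eta)\longmapsto(\xi_\ell|_{h_p}-\eta_p).
\]
If it is onto, then it is also onto for every larger subspace $Z$. We call $\rho$ \emph{unobstructed} if $\partial_E$ is onto. Equivalently, there is no non-zero circulation $(\nu_{p\ell})$ with $\nu_{p\ell}\in h_p$.

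\begin{lemma}\label{unobstructed}
Let $\cO$ be a loose region of frameworks of $S$. Then
\begin{enumerate}
\item $\cO$ contains a region of unobstructed frameworks, and
\item if $d\geq3$ and $|L|\geq2$, then $|L|\geq4\chi+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrink $\cO$ so that $M(\rho)$ varies continuously. For a fixed member of $\cO$, a generic basis $e_1,\dots,e_{d+1}$ of $E$ has the following properties, where $\Pi=\langle e_1,e_2,e_3\rangle$.
\begin{itemize}
\item There is a motion $s$ for which the numbers $\theta_\ell=s_\ell(e_1,e_2)$ are pairwise distinct.
\item For every joint, $E=H_p\oplus\langle e_1,e_2\rangle$. Thus $H_p\cap\Pi$ is spanned by a vector $\tilde z_p=z_{p1}e_1+z_{p2}e_2+e_3$.
\item The points $z_p=(z_{p1},z_{p2})\in\R^2$ are pairwise distinct.
\end{itemize}
The last property uses that the framework is proper. After shrinking, all three hold throughout $\cO$ with the same basis.

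\textit{1.} Apply Lemma~\ref{matrices} with $Y=E$, $Z=U$ and $x_j=e_j$. Its hypothesis holds, since $\xi^1_\ell=s_\ell(\cdot,e_2)$ and $\xi^2_\ell=s_\ell(e_1,\cdot)$ define elements of $\cL(\rho)$ whose matrices are the scalars $\theta_\ell$. We obtain $\rho\in\cO$ with $\cA(\rho)+\cT=\Mat^L$. We claim that $\partial_\Pi$ is onto at $\rho$.

An element $\nu\in h_p$ is determined by $f=(\nu(e_1),\nu(e_2))\in\R^2$, and $\nu(e_3)=-f\cdot z_p$. So the annihilator of the image of $\partial_\Pi$ is isomorphic to the space $\mathcal F$ of $\R^2$-valued circulations satisfying
\[
\sum_{p}f_{p\ell}\cdot z_p=0\quad\text{for every body }\ell .
\]
Let $f\in\mathcal F$, and consider the linear functional
\[
\phi(A)=\sum_{(p,\ell)\in I}f_{p\ell}\cdot A_\ell z_p
\]
on $\Mat^L$. It vanishes on $\cT$ by the definition of $\mathcal F$. If $A\in\cA(\rho)$ comes from $\xi^1,\xi^2$, then the vector $y_p=(\xi^1_\ell(\tilde z_p),\xi^2_\ell(\tilde z_p))$ is the same for all bodies $\ell$ at $p$. Also $A_\ell z_p=y_p-b_\ell$, where $b_\ell=(\xi^1_\ell(e_3),\xi^2_\ell(e_3))$. Since $f$ is a circulation, $\phi(A)=0$. Hence $\phi=0$, which means that $\sum_pf_{p\ell}z_p^{\mathsf T}=0$ for every $\ell$.

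In other words, both coordinates of any $f\in\mathcal F$ belong to the space $N$ of real circulations $n$ with $\sum_pn_{p\ell}z_p=0$ for every $\ell$. Conversely, if $n\in N$, then $f_{p\ell}=n_{p\ell}(-z_{p2},z_{p1})$ defines an element of $\mathcal F$. Thus $N$ is closed under multiplication by each coordinate of $z_p$, and hence by every polynomial in $z_p$. Given a joint $q$, choose a polynomial that is $1$ at $z_q$ and $0$ at the other points. The product of $n$ with this polynomial is a circulation, and its sum at a body $\ell$ incident with $q$ is $n_{q\ell}$. So $n_{q\ell}=0$. Therefore $N=0$ and $\mathcal F=0$, which proves the claim.

Being onto is an open condition, so we may shrink $\cO$ until $\partial_\Pi$ is onto throughout. Its members are then unobstructed.

\textit{2.} We apply Lemma~\ref{matrices} to this smaller region, now with $Y=U$, $Z=\langle e_1,e_2,e_3,e_4\rangle$, and the dual basis vectors $x_1=e_3^*$ and $x_2=e_4^*$. For $\alpha\in U$, put
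\[
\xi^1_\ell(\alpha)=(s_\ell\wedge\alpha\wedge e_4^*)(e_1,e_2,e_3,e_4),\qquad
\xi^2_\ell(\alpha)=(s_\ell\wedge e_3^*\wedge\alpha)(e_1,e_2,e_3,e_4).
\]
These functionals depend only on $\alpha|_Z$, so they lie in $Z$. They define elements of $\cL(\rho)$, because $\hat h_p\wedge\alpha=0$ for $\alpha\in h_p$. Their matrices are again the scalars $\theta_\ell$. So $\cA(\rho)+\cT=\Mat^L$ for some $\rho\in\cO$.

The space $\cA(\rho)\cap\cT$ contains the linearly independent elements $1$ and $\theta$, so $\dim\cA(\rho)\geq3|L|+2$. On the other hand, $\cL(\rho)$ is isomorphic to the kernel of $\partial_Z$, which is onto. Its dimension is therefore $4|L|+2|P|-2|I|=2|L|-2\chi$. Hence $3|L|+2\leq4|L|-4\chi$.
\end{proof}

The next lemma says that in an unobstructed framework we are free to change the way in which the bodies are glued along the spaces $h_p$.

\begin{lemma}\label{slide}
Let $\rho$ be unobstructed and let $\varepsilon>0$. If maps $\gamma_{p\ell}\in GL(h_p)$, for $(p,\ell)\in I$, are sufficiently close to the identity, then $\rho$ has an $\varepsilon$-deformation $(g_\ell)$ such that $g_\ell\gamma_{p\ell}=g_m\gamma_{pm}$ on $h_p$ whenever $(p,\ell),(p,m)\in I$.
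\end{lemma}

\begin{proof}
Consider the linear map $(g_\ell,j_p)\mapsto(g_\ell\gamma_{p\ell}-j_p)_{(p,\ell)\in I}$, where $g_\ell\in\operatorname{End}(U)$ and $j_p\in\operatorname{Hom}(h_p,U)$. When all $\gamma_{p\ell}$ are the identity, it is a direct sum of $d+1$ copies of $\partial_E$, so it is onto. Its kernel then contains the element given by the identity maps and the inclusions. The kernel varies continuously with $\gamma$ near the identity, so it contains a nearby element, and this gives the deformation.
\end{proof}

We next study two parts of a geometry that can be removed. A \emph{chain of length $w$} is a path
\[
p_0,\ell_1,p_1,\dots,\ell_w,p_w
\]
in the incidence graph, or a cycle if $p_0=p_w$, in which all vertices except possibly the joints $p_0$ and $p_w$ have degree two. We abbreviate $h_{p_i}$ to $h_i$.

\begin{lemma}\label{chain}
Let $\cO$ be a loose region, and suppose that $S$ has a chain of length $w$, where $2\leq w\leq d-1$. Then $p_0\neq p_w$, and $\cO$ contains a region $\cO'$ throughout which
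\begin{enumerate}
\item $h_{i-1}\cap h_i\cap h_{i+1}=0$ for $0<i<w$,
\item $T=\{\ell_1,\dots,\ell_w\}$ is removable,
\item $h_0\cap h_w=0$, and
\item $h_0+\dots+h_w=U$ if $w=d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{unobstructed} we may assume that all members of $\cO$ are unobstructed. Conditions 1, 3 and 4 are open, so we can achieve them one at a time and shrink after each step.

\textit{1.} Suppose that $a\neq0$ lies in $h_{i-1}\cap h_i\cap h_{i+1}$. Apply Lemma~\ref{slide} with $\gamma=\gamma_{p_i\ell_i}$ chosen so that $\gamma a\notin\langle a\rangle$, and with the identity at all other incidences. In the new framework, $h_{i-1}\cap h_i$ is spanned by $g_{\ell_i}a$, and $h_i\cap h_{i+1}$ by $g_{\ell_{i+1}}a=g_{\ell_i}\gamma a$. These two vectors are independent. So we may assume that condition 1 holds throughout $\cO$.

\textit{2.} Fix $\rho\in\cO$. Let $\mathcal C$ be the vector space of tuples $(a_i,b_i)_{0<i<w}$ of vectors in $U$ such that
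\begin{itemize}
\item $a_1\in h_0$ if $\ell_1$ is flat,
\item $b_{w-1}\in h_w$ if $\ell_w$ is flat, and
\item $b_{i-1}=a_i$ if $1<i<w$ and $\ell_i$ is flat.
\end{itemize}
By condition 1, some element of $\mathcal C$ has $h_i=\langle a_i,b_i\rangle$ for $0<i<w$. If the restriction to $S-T$ is deformed slightly, then $h_0$ and $h_w$ move slightly. A small change of $a_1$ and $b_{w-1}$ restores the first two requirements, and Remark~\ref{pairs} provides the maps $g_{\ell_i}$. So $T$ is removable.

By the same remark, every nearby element of $\mathcal C$ gives a small deformation of $\rho$ that changes only $h_1,\dots,h_{w-1}$. Now $\mathcal C$ contains all \emph{polygons}, by which we mean the tuples $(a_i,b_i)=(c_i,c_{i+1})$ with $c_1\in h_0$ and $c_w\in h_w$. A polynomial that is non-zero at some polygon is non-zero on a dense subset of $\mathcal C$. So any linear independence or spanning condition that holds for a polygon can be achieved by such a deformation.

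Note also that each member of $\cO$, being loose, has a motion $s$ with
\begin{equation}\label{along}
s_{\ell_1}-s_{\ell_w}=\sum_{i=1}^{w-1}\omega_i\hat h_i,\qquad\text{all }\omega_i\neq0 .
\end{equation}

Suppose that $p_0=p_w$. Then $w\geq3$, as two bodies share at most one joint. Take a polygon with $c_1,\dots,c_w$ linearly independent. It shows that $\hat h_0,\dots,\hat h_{w-1}$ are independent for some member of $\cO$. This contradicts (\ref{along}), whose left side lies in $\langle\hat h_0\rangle$. Hence $p_0\neq p_w$.

\textit{3.} Suppose that $h_0\cap h_w=\langle a\rangle\neq0$. Using a polygon with $a,c_1,\dots,c_w$ independent, we may assume that the elements $\hat h_i\wedge a$, for $0<i<w$, are independent. By (\ref{along}), there is then a linear functional $\mu$ on $\Lambda^3U$ with $\mu((s_{\ell_1}-s_{\ell_w})\wedge a)\neq0$. Since $d\geq3$, we can choose $\beta\in U$ outside $h_0+h_w$. For small $t\neq0$, put
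\[
g_\ell(\alpha)=\alpha+t\,\mu(s_\ell\wedge\alpha)\,\beta\qquad(\ell\in L).
\]
The maps of the bodies at a joint $p$ agree on $h_p$, so they define a deformation in $\cO$. Suppose that $g_{\ell_1}x=g_{\ell_w}y$ with $x\in h_0$ and $y\in h_w$. By the choice of $\beta$, we have $x=y\in\langle a\rangle$ and $\mu((s_{\ell_1}-s_{\ell_w})\wedge x)=0$, so $x=0$. The deformed framework therefore satisfies condition 3.

\textit{4.} If $w=d-1$, use a polygon in which $c_2,\dots,c_{w-1}$ span a complement of $h_0\oplus h_w$.
\end{proof}

We now show that a chain of length $d-1$ can be put back without creating a stress. We use an observation from Lov\'asz's work on generic points in flats \cite{Lovasz}: if a vector stays in the span of some fixed vectors while it moves, then this span contains all its positions.

\begin{lemma}\label{extend}
In Lemma~\ref{chain}, suppose that $w=d-1$ and that $p_0$ and $p_w$ have degree at least two. If $\rho\in\cO'$ and its restriction $\rho'$ to $S-T$ is independent, then $\rho$ is independent.
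\end{lemma}

\begin{proof}
Choose bodies $m$ and $m'$ outside $T$ that are incident with $p_0$ and $p_w$, respectively. Then $M(\rho)$ is isomorphic to the kernel of
\begin{equation}\label{gluemap}
M(\rho')\oplus\R^{w+1}\to\ext U,\qquad(s,\omega)\mapsto s_m-s_{m'}-\sum_{i=0}^w\omega_i\hat h_i .
\end{equation}
Let $F$ be the image of this map. The geometry $S-T$ has $|L|-w$ bodies, and $\chi(S-T)=\chi-1$. So if $F=\ext U$, then
\[
\dim M(\rho)=|L|-w-(D-1)(\chi-1)+(w+1)-D=|L|-(D-1)\chi,
\]
and $\rho$ is independent by (\ref{count}). It thus suffices to show that an alternating form $f$ on $U$ that annihilates $F$ is zero.

For $0<i<w$, a \emph{move at $i$} is a deformation between members of $\cO'$ that changes only $h_i$. Both before and after a move, looseness gives an element of the kernel of (\ref{gluemap}) with $\omega_i\neq0$. So $\hat h_i$ is not needed to span $F$, and the move does not change $F$. Call a framework \emph{reachable} if it is obtained from $\rho$ by a finite sequence of moves. All reachable frameworks have the same space $F$.

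Consider a reachable framework, and let $0<i<w$. Put $A_i=h_{i-1}$ if $\ell_i$ is flat, and $A_i=U$ otherwise. Put $B_i=h_{i+1}$ if $\ell_{i+1}$ is flat, and $B_i=U$ otherwise. By condition 1 of Lemma~\ref{chain} and Remark~\ref{pairs}, replacing $h_i$ by $\langle a,b\rangle$ is a move for all $(a,b)$ in a non-empty open subset of $A_i\times B_i$. This has two consequences.
\begin{itemize}
\item[(a)] $f(A_i,B_i)=0$. In particular, $f(h_{i-1},h_{i+1})=0$.
\item[(b)] A subspace that contains $h_i$ after every move at $i$ contains $A_i+B_i$. In particular, it contains $h_{i-1}$ and $h_{i+1}$.
\end{itemize}

\textit{Case 1.} Suppose that all $\ell_i$ are flat. We claim that $f(h_i,h_j)=0$ in every reachable framework whenever $j\geq i+2$. For $j=i+2$ this is (a). The step from $j<w$ to $j+1$ follows from (b), applied to moves at $j$ and the subspace $\{\alpha:f(h_i,\alpha)=0\}$.

Write $h_i=\langle c_i,c_{i+1}\rangle$ for $0\leq i\leq w$. The vectors $c_0,\dots,c_{w+1}$ span $U$ by condition 4 of Lemma~\ref{chain}. We have $f(c_i,c_{i+1})=0$, since $\hat h_i\in F$. If $j\geq i+2$, then $c_i\in h_{\max(i-1,0)}$ and $c_j\in h_{\min(j,w)}$. These two indices differ by at least two, so $f(c_i,c_j)=0$. Hence $f=0$.

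\textit{Case 2.} Suppose that some $\ell_k$ is not flat. Reversing the chain if necessary, we may assume that $k\leq(w+1)/2$, so that $k<w$. Since $A_k=U$, (a) shows that $h_{k+1}\subseteq\ker f$ in every reachable framework.

\textit{Case 2.1.} If $k+1<w$, then (b) at $k+1$ gives $h_k\subseteq\ker f$ in every reachable framework. Then (b) at $k$ gives $U=A_k\subseteq\ker f$.

\textit{Case 2.2.} Otherwise $(w,k)$ is $(2,1)$ or $(3,2)$. If $w=2$, then $U=h_0\oplus h_2$ by condition 3 of Lemma~\ref{chain}. As $h_2\subseteq\ker f$ and $f(h_0,h_0)=0$, we get $f=0$. If $w=3$, then $h_3\subseteq\ker f$, and by symmetry $h_0\subseteq\ker f$. So $\ker f$ contains the subspace $h_0\oplus h_3$, which has codimension one. Since $f$ is alternating, $f=0$.
\end{proof}

The second removable part is a \emph{tripod}. It consists of a body $v$ of degree three, whose joints $p_1,p_2,p_3$ have degree two, and three further distinct bodies $\ell_1,\ell_2,\ell_3$ of degree two, with $\ell_i$ incident with $p_i$. The other joint of $\ell_i$ is denoted $q_i$. The $q_i$ need not be distinct.

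\begin{lemma}\label{tripod}
If $S$ has a tripod, then every loose region contains a framework at which $T=\{v,\ell_1,\ell_2,\ell_3\}$ is removable.
\end{lemma}

\begin{proof}
By Lemma~\ref{unobstructed}, the region has an unobstructed member. Let $J$ be the set of indices for which $\ell_i$ is flat, and let $a_i$ span $h_{p_i}\cap h_{q_i}$ for $i\in J$.

We first make the $a_i$ linearly independent. The three distinct spaces $h_{p_i}$ have independent representatives: take $x_1\in h_{p_1}\setminus h_{p_3}$, then $x_2\in h_{p_2}\setminus\langle x_1\rangle$, and then $x_3\in h_{p_3}\setminus\langle x_1,x_2\rangle$. Hence there are independent vectors $\tilde a_i\in h_{p_i}$, for $i\in J$, arbitrarily close to the $a_i$. Apply Lemma~\ref{slide} with $\gamma_{p_iv}a_i=\tilde a_i$, and with the identity at all other incidences. The new intersections are spanned by the vectors $g_{\ell_i}a_i=g_v\tilde a_i$, which are independent.

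So assume that the $a_i$ are independent, and deform the restriction to $S-T$ slightly. Let $h'_{q_i}$ be the new spaces, with $h'_{q_i}=h_{q_i}$ if $q_i$ is not in $S-T$. For $i\in J$, choose $a_i'\in h'_{q_i}$ close to $a_i$. There is a map $g_v$ close to the identity with $g_va_i=a'_i$ for all $i\in J$. Put $h'_{p_i}=g_vh_{p_i}$ for $i=1,2,3$. Remark~\ref{pairs} provides the maps $g_{\ell_i}$.
\end{proof}

We can now prove the lemma on which the main theorem rests. Finding a long chain by counting degrees is an idea of Katoh and Tanigawa \cite{KatTan}. Here the sparsity needed for the count is not assumed, but comes from Lemma~\ref{unobstructed} and the induction.

\begin{lemma}\label{key}
Every loose region contains an independent framework.
\end{lemma}

\begin{proof}
Let $\cO$ be a loose region. If $d=2$, then $\nu\mapsto\det(\nu,\cdot,\cdot)$ identifies $U$ with the alternating forms on $U$, and $h_p$ with the forms that vanish on $h_p\times h_p$. So independent means the same as unobstructed, and Lemma~\ref{unobstructed} applies.

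Let $d\geq3$, so that $D\geq6$. We use induction on $|P|+|L|$, the empty geometry being trivial. Suppose that $T\neq\emptyset$ is removable at a member of a loose region. The small deformations of its restriction to $S-T$ extend to members of that region, so they form a loose region for $S-T$. The induction hypothesis therefore gives the following.
\begin{itemize}
\item[$(*)$] If $T\neq\emptyset$ is removable at some member of a loose region of frameworks of $S$, then this region has a member whose restriction to $S-T$ is independent.
\end{itemize}

A joint of degree one is removable. So is a body of degree at most one: give it the map of another body at its joint, or the identity if there is none. Stresses vanish on the deleted incidences, so in these cases $(*)$ completes the proof. We may thus assume that all degrees are at least two.

Suppose for the moment that no component of the incidence graph is a cycle. Call a vertex of degree at least three a \emph{branch vertex}, and let $n$ be their number. The graph decomposes into \emph{threads}, which are paths, possibly closed, whose ends are branch vertices and whose inner vertices have degree two. We have
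\[
\chi=\sum_{v\text{ branch}}\frac{\deg v-2}{2}\geq\frac n2>0,
\]
and there are $\chi+n\leq3\chi$ threads. The inner bodies of a thread, with their joints, form a chain. If $w$ is the largest number of inner bodies on a thread, then
\begin{equation}\label{threads}
|L|\leq n+3\chi w\leq(2+3w)\chi .
\end{equation}

\textit{Step 1. There is a chain of length two.} Suppose not. Then no component is a cycle and $w\leq1$. By (\ref{threads}) and Lemma~\ref{unobstructed},
\[
4\chi+2\leq|L|\leq5\chi .
\]
In particular, $\chi\geq2$ and $|L|\geq10$. For a branch vertex $v$, let $w_v\leq\deg v$ be the number of edges at $v$ whose thread has an inner body. Put $\epsilon_v=1$ if $v$ is a body, and $\epsilon_v=0$ otherwise. Then
\[
0<|L|-4\chi=\sum_{v\text{ branch}}\Big(\epsilon_v+\frac{w_v}{2}-2(\deg v-2)\Big).
\]
A term is positive only if $v$ is a body with $\deg v=w_v=3$. The inner bodies met along the three edges at such a $v$ are distinct, since two bodies share at most one joint. So they form a tripod with $v$.

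Let $T$ be the set of its four bodies. Deleting $T$ removes nine incidences and at least three joints, so $\chi(S-T)\geq\chi-2$. By Lemma~\ref{tripod} and $(*)$, the geometry $S-T$ has a framework that is independent and loose. As it has at least two bodies, its motion space has dimension at least $D+1$. Now (\ref{count}) gives
\[
|L|\geq4+(D+1)+(D-1)(\chi-2)\geq11+5(\chi-2)=5\chi+1,
\]
which is a contradiction.

\textit{Step 2. There is a chain of length $d-1$.} If some component is a cycle, then it has at least $d$ bodies by Lemma~\ref{chain}, and we are done. Otherwise, let $T$ be the set of bodies of a chain of length two. By Lemma~\ref{chain}, the ends of this chain are distinct, so $S-T$ has a body and $\chi(S-T)=\chi-1$. By Lemma~\ref{chain} and $(*)$, the geometry $S-T$ has an independent framework. Thus
\[
|L|-2-(D-1)(\chi-1)\geq D,
\]
and in particular $|L|>(D-1)\chi$. Comparing with (\ref{threads}), we find
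\[
3w>D-3=3(d-2)+\tfrac12(d-2)(d-3)\geq3(d-2).
\]
So $w\geq d-1$, and some thread contains a chain of length $d-1$.

\textit{Step 3.} Apply Lemma~\ref{chain} to a chain of length $d-1$, with set of bodies $T$. By $(*)$, the resulting region $\cO'$ has a member whose restriction to $S-T$ is independent. This member is independent by Lemma~\ref{extend}.
\end{proof}

\section{Determining the infinitesimal rigidity of rods and panels}

To pass from loose regions to arbitrary frameworks, we merge the bodies that always move together. This corresponds to the contraction of rigid subgraphs in \cite{KatTan}. A merged body is usually not a panel, and this is why the lemmas were proved for bodies of arbitrary shape.

\begin{theorem}\label{Main}
Let $S$ be an incidence geometry, let $d\geq2$, and let $\rho$ be a proper body-and-hinge framework of $S$ in $\R^d$. For every $\varepsilon>0$ there is a proper $\varepsilon$-deformation $\rho'$ of $\rho$ with
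\[
\dim M(\rho')=\delta_d(S).
\]
No body-and-hinge framework of $S$ in $\R^d$ has a motion space of smaller dimension.
\end{theorem}

\begin{proof}
The last statement is (\ref{delta}). Let $\cO$ be the region of proper $\varepsilon$-deformations of $\rho$, shrunk so that the motion space varies continuously. Each member of $\cO$ determines a partition of $L$, in which $\ell$ and $m$ are in the same class if $s_\ell=s_m$ for all its motions $s$. Choose $\rho_1\in\cO$ so that its partition $\cQ$ has as many classes as possible. By continuity, the partition of every nearby member refines $\cQ$, and so equals $\cQ$.

Now regard $\rho_1$ as a framework of $S/\cQ$. Its deformations as such are also deformations as a framework of $S$, with one map used on each class. The sufficiently small ones lie in $\cO$ and have partition $\cQ$. They therefore have the same motions over $S/\cQ$ as over $S$. Any two classes are distinguished by some motion, so a generic motion distinguishes all of them. These deformations thus form a loose region for $S/\cQ$.

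By Lemma~\ref{key}, one of them, say $\rho'$, is independent as a framework of $S/\cQ$. By (\ref{count}),
\[
\dim M(\rho')=D|\cQ|-(D-1)\Big(\sum_{X\in\cQ}|P(X)|-|P|\Big)\leq\delta_d(S),
\]
and equality holds by (\ref{delta}).
\end{proof}

In particular, $\delta_d(S)$ is the smallest value of $\dim M$, and hence its value for generic hinges. This consequence is the known generic characterization \cite{Tay89,Tanigawa}, written in terms of partitions. The point of Theorem~\ref{Main} is that the value is reached without changing the projective shape of any body. We first apply this to panels.

\begin{corollary}\label{panels}
Let $S$ be an incidence geometry and let $d\geq2$. Among the proper panel-hinge frameworks of $S$ in $\R^d$, those with $\dim M=\delta_d(S)$ form a non-empty, open and dense subset. Hence the following are equivalent:
\begin{enumerate}
\item $\delta_d(S)=D$.
\item Some body-and-hinge framework of $S$ is infinitesimally rigid.
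\item Some proper panel-hinge framework of $S$ is infinitesimally rigid.
\item The infinitesimally rigid frameworks are open and dense among the proper panel-hinge frameworks of $S$.
\end{enumerate}
\end{corollary}

\begin{proof}
A panel for $\ell$ is given by a non-zero $\pi_\ell\in U$ that lies in $h_p$ for all joints $p$ of $\ell$. After a small deformation, $g_\ell\pi_\ell$ gives a nearby panel. So density follows from Theorem~\ref{Main}. Openness follows from (\ref{delta}) and semicontinuity. A proper panel-hinge framework always exists, since we can choose distinct hinges in one hyperplane. The equivalences follow from these facts and (\ref{delta}), since $\delta_d(S)\geq D$.
\end{proof}

Coinciding panels were only needed for existence. Having distinct panels, and having no incidences other than those in $I$, are open conditions. So the density statement also holds among the realizations with these properties, whenever there are any.

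In the plane we obtain the following strengthening of Theorem~\ref{LSOthm}.

\begin{corollary}\label{rods}
Let $S$ be an incidence geometry with at least two joints on each body, and let $r$ be the generic rank of the planar rigidity matrix of a cone graph $G^C(S)$. On a non-empty, open and dense subset of the proper rod configurations of $S$, the motion space has dimension $2(|P|+|L|)-r$. If $G^C(S)$ is generically rigid, then every proper rod configuration of $S$ is a limit of infinitesimally rigid ones. Otherwise no rod configuration of $S$ is infinitesimally rigid.
\end{corollary}

\begin{proof}
In a generic framework of $G^C(S)$, the cone over each star is infinitesimally rigid. So the infinitesimal motions of the graph are those of a body-and-hinge framework of $S$ with generic joints. Hence $2(|P|+|L|)-r=\delta_2(S)$, and Corollary~\ref{panels} applies.
\end{proof}

\begin{remark}
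Theorem~\ref{LSOthm} follows from this. If $G^C(S)$ is generically rigid, add generic cone points to an infinitesimally rigid proper rod configuration. The resulting string configuration is infinitesimally rigid, so its incidence equations have the largest possible rank, by the correspondence between motions and parallel redrawings \cite{Whiteley89}. A basis of these equations is sharply independent, since translations and dilations are always solutions. So every regular proper realization has the same rank, and is infinitesimally rigid. The converse holds because a graph with an infinitesimally rigid framework is generically rigid.
\end{remark}

\begin{remark}
The hypothesis of Theorem~\ref{LSOthm} fails in simple cases. Suppose that $S$ contains seven points $o,a_1,a_2,a_3,b_1,b_2,b_3$, and nine distinct lines through the sets $\{o,a_i,b_i\}$, $\{a_i,a_j\}$ and $\{b_i,b_j\}$. The $18$ listed incidences that do not involve $o$ are those of the triangular prism graph, and they are sharply independent. Their equations have $21$ unknowns. In any proper realization there are four independent solutions: two translations, a dilation, and the redrawing that dilates the $b_i$ about $o$ and fixes the $a_i$. So the $18$ equations are dependent, and $S^C$ has no regular proper realization. Theorem~\ref{LSOthm} thus says nothing about the Desargues configuration or any geometry containing it, while Corollary~\ref{rods} applies.
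\end{remark}

Theorem~\ref{Main} preserves other projective conditions as well. The next corollary is stronger than Theorem~\ref{molecular} for $d=3$, even when each hinge joins two bodies.

\begin{corollary}
Every incidence geometry $S$ has a proper framework in $\R^3$ with $\dim M=\delta_3(S)$ in which the hinges of each body are both coplanar and concurrent.
\end{corollary}

\begin{proof}
Start with distinct lines through one point in one plane, and apply Theorem~\ref{Main}.
\end{proof}

\section{Algorithmic aspects}

In the plane, $\delta_2(S)$ is the number of pebbles that remain when the pebble game of Jacobs and Hendrickson \cite{Pebbles} is played on a cone graph. This takes $O((|P|+|L|)|I|)$ time. It is the test proposed in \cite{LSO}, and by Corollary~\ref{rods} it can be used without knowing whether a regular realization exists.

In any dimension, (\ref{delta}) can be written as
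\[
\delta_d(S)=(D-1)|P|-\min_{\cQ}\sum_{X\in\cQ}\big((D-1)|P(X)|-D\big).
\]
The function $X\mapsto(D-1)|P(X)|-D$ is submodular. The minimum over partitions is its Dilworth truncation, which can be evaluated in polynomial time \cite[Chapter 48]{Schrijver}. So the conditions in Corollary~\ref{panels} can be checked in polynomial time.

\section{Concluding remarks}

We have shown that the count for generic body-and-hinge frameworks also holds for rods, for panels, and for bodies of any other projective shapes that fit together with distinct hinges. Some such assumption is needed. If two bodies share two joints that are placed at the same hinge, then every deformation is flexible, although $\delta_d(S)=D$. The perturbation is needed too, as a collinear triangle of rods shows.

Our results do not decide whether an incidence geometry has a realization with distinct rods or panels. Nor do they describe the exceptional realizations, where the motion space is larger than the count predicts. It would be interesting to have a geometric description of these, for example for the $v_3$-configurations studied in \cite{LSOexplore}.

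\begin{thebibliography}{99}

\bibitem{CraWhi} H. Crapo and W. Whiteley, Statics of frameworks and motions of panel structures, a projective geometric introduction, \emph{Structural Topology} 6 (1982), 43--82.

\bibitem{Eftekhari} Y. Eftekhari, B. Jackson, A. Nixon, B. Schulze, S. Tanigawa and W. Whiteley, Point-hyperplane frameworks, slider joints, and rigidity preserving transformations, \emph{J. Combin. Theory Ser. B} 135 (2019), 44--74.

\bibitem{JacJor} B. Jackson and T. Jord\'an, Pin-collinear body-and-pin frameworks and the molecular conjecture, \emph{Discrete Comput. Geom.} 40 (2008), 258--278.

\bibitem{JJV} B. Jackson, T. Jord\'an and S. Vill\'anyi, Rank contributions of vertices in rigidity matroids of clique covered graphs, arXiv:2607.26266 (2026).

\bibitem{Pebbles} D. J. Jacobs and B. Hendrickson, An algorithm for two-dimensional rigidity percolation: the pebble game, \emph{J. Comput. Phys.} 137 (1997), 346--365.

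\bibitem{KatTan} N. Katoh and S. Tanigawa, A proof of the molecular conjecture, \emph{Discrete Comput. Geom.} 45 (2011), 647--700.

\bibitem{Laman} G. Laman, On graphs and rigidity of plane skeletal structures, \emph{J. Engrg. Math.} 4 (1970), 331--340.

\bibitem{Lovasz} L. Lov\'asz, Flats in matroids and geometric graphs, in \emph{Combinatorial Surveys}, Academic Press, 1977, 45--86.

\bibitem{LovYem} L. Lov\'asz and Y. Yemini, On generic rigidity in the plane, \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 91--98.

\bibitem{LSOexplore} S. Lundqvist, K. Stokes and L.-D. \"Ohman, Exploring the infinitesimal rigidity of planar configurations of points and rods, arXiv:2110.07972 (2021).

\bibitem{LSO} S. Lundqvist, K. Stokes and L.-D. \"Ohman, When is a planar rod configuration infinitesimally rigid?, arXiv:2112.01960 (2021).

\bibitem{Geiringer} H. Pollaczek-Geiringer, \"Uber die Gliederung ebener Fachwerke, \emph{Z. Angew. Math. Mech.} 7 (1927), 58--72.

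\bibitem{Schrijver} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{Tanigawa} S. Tanigawa, Generic rigidity matroids with Dilworth truncations, \emph{SIAM J. Discrete Math.} 26 (2012), 1412--1439.

\bibitem{Tay89} T.-S. Tay, Linking $(n-2)$-dimensional panels in $n$-space II: $(n-2,2)$-frameworks and body and hinge structures, \emph{Graphs Combin.} 5 (1989), 245--273.

\bibitem{TayWhi} T.-S. Tay and W. Whiteley, Recent advances in the generic rigidity of structures, \emph{Structural Topology} 9 (1984), 31--38.

\bibitem{Vermant} J. Vermant, Homological methods in rigidity theory using graphs of groups, arXiv:2603.05435 (2026).

\bibitem{Whiteley88} W. Whiteley, The union of matroids and the rigidity of frameworks, \emph{SIAM J. Discrete Math.} 1 (1988), 237--255.

\bibitem{Whiteley89} W. Whiteley, A matroid on hypergraphs, with applications in scene analysis and geometry, \emph{Discrete Comput. Geom.} 4 (1989), 75--95.

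\end{thebibliography}

\end{document}
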